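\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Tp}{\mathcal{T}_p}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[The Essential Norm on Convex and Pseudoconvex Domains]{The Essential Norm of Operators on Bergman Spaces of Convex and Pseudoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an operator on the Bergman space $A^p$ of any convex domain without complex lines is compact exactly when it lies in the Toeplitz algebra and its Berezin transform tends to zero at the boundary. Here $p$ is any interior point of the interval on which the Bergman projection is bounded, and $2$ is always such a point. The criterion also holds, for $1<p<\infty$, on strongly pseudoconvex domains and on domains of finite type in $\C^2$. It does not extend to all smoothly bounded pseudoconvex domains: we give a counterexample with smooth boundary in $\C^2$, and one with real algebraic boundary in each higher dimension.
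\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Let $\Omega$ be a domain in $\C^n$ and let $v$ be Lebesgue measure. For $1<p<\infty$ write $L^p:=L^p(\Omega,v)$ and $q:=p/(p-1)$. The holomorphic functions in $L^p$ form the Bergman space $A^p$. The orthogonal projection of $L^2$ onto $A^2$ is
$$Pf(z)=\int_\Omega K(z,w)f(w)\,dv(w),$$
and we abbreviate $K_w:=K(\cdot,w)$ and $K(z):=K(z,z)$. The exponents $p\in(1,\infty)$ for which $P$ is bounded on $L^p$ form an interval $I_\Omega$, which contains $2$ and is preserved by $p\mapsto q$.

For $p\in I_\Omega$ each $a\in L^\infty$ defines a Toeplitz operator $T_af:=P(af)$ on $A^p$. These operators generate a closed algebra $\Tp$, the Toeplitz algebra. A bounded operator $S$ on $A^p$ has the Berezin transform
$$B(S)(z):=\frac{(SK_z)(z)}{K(z)}.$$
We write $z\to\partial\Omega$ when $z$ leaves every compact subset of $\Omega$. Our subject is the validity of the criterion
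\begin{equation}\label{crit}
S\text{ is compact on }A^p\quad\Longleftrightarrow\quad S\in\Tp\ \text{ and }\ \lim_{z\to\partial\Omega}B(S)(z)=0.
\end{equation}

The question goes back to Axler and Zheng \cite{AZ}, who found that the Berezin transform detects compactness for finite sums of finite products of Toeplitz operators on $A^2(\D)$. Engli\v{s} \cite{E} treated such operators on bounded symmetric domains. Su\'arez \cite{Su} proved \eqref{crit} on the ball. Mitkovski and Wick \cite{MW} proved it on the polydisc and proposed bounded symmetric domains as the next case; see also \cite{MW2}.

On irreducible bounded symmetric domains, Hagger \cite{Ha} obtained \eqref{crit} for $p=2$, and a version with band-dominated operators for other $p$. He works with weighted spaces, under a restriction that guarantees the Forelli--Rudin estimates. Without a weight, that restriction excludes every $p$ once the rank $r$ and the root multiplicity $a$ satisfy $(r-1)a\geq2$. Wang and Xia \cite{WX} settled smoothly bounded strongly pseudoconvex domains for $p=2$, and Li, Liu and Si \cite{LLS} treated the Siegel half-space for all $p$. On weakly pseudoconvex domains there are results for symbols continuous up to the boundary \cite{CS,DS}. Essential norms of Toeplitz operators on the domains of bounded intrinsic geometry introduced by Zimmer \cite{Z1} are studied in \cite{BIG}. In the negative direction, the Berezin transform can fail to detect compactness for unbounded symbols \cite{Lo}, and for products of Toeplitz operators on certain radially weighted spaces on the disc \cite{LW}.

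Our first result needs no symmetry, and in the convex case no boundary regularity.

\begin{thm}\label{main}
Let $\Omega$ be one of the following:
\begin{itemize}
\item[(a)] a convex domain in $\C^n$, bounded or not, containing no complex line;
\item[(b)] a smoothly bounded strongly pseudoconvex domain in $\C^n$;
\item[(c)] a smoothly bounded pseudoconvex domain of finite type in $\C^2$.
\end{itemize}
Then $2$ is an interior point of $I_\Omega$, and \eqref{crit} holds for every $p$ in the interior of $I_\Omega$.
\end{thm}

One has $I_\Omega=(1,\infty)$ for the polydisc and the Siegel half-space. The same is true in cases (b) and (c) and for smoothly bounded convex domains of finite type \cite{PS,Mc}. On these domains all exponents are covered, and in particular Theorem \ref{main} contains the main theorem of \cite{MW}. Case (a) includes every bounded symmetric domain in its Harish-Chandra realization.

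It is natural to expect next that \eqref{crit} holds on every smoothly bounded pseudoconvex domain. This is false, already for the operators of Axler and Zheng.

\begin{thm}\label{counter}
On each of the following smoothly bounded pseudoconvex domains there is an $a\in L^\infty$ such that $S:=T_{\bar a}T_a-T_aT_{\bar a}$ satisfies $\lim_{z\to\partial\Omega}B(S)(z)=0$, but is not compact on $A^p$ for any $p\in I_\Omega$:
\begin{itemize}
\item[(i)] for $n\geq3$, the domain
$$\Omega=\left\{(z,w)\in\C^2\times\C^{n-2}:\ |w|^2+|z_1^3+z_2^3|^2+|z|^8<1\right\};$$
\item[(ii)] a certain Hartogs domain in $\C^2$.
\end{itemize}
\end{thm}

A bounded domain with smooth real analytic boundary has finite type. The two theorems therefore determine the admissible dimensions exactly.

\begin{cor}
Let $p=2$. The criterion \eqref{crit} holds on all smoothly bounded pseudoconvex domains in $\C^n$ if and only if $n=1$. It holds on all those of finite type if and only if $n\leq2$.
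\end{cor}

As in \cite{Su,MW}, we approximate $S\in\Tp$ by operators assembled from pieces of bounded diameter. We use no integral estimates for the kernel. Their place is taken by a commutator bound coming from the $\db$ estimate of Donnelly and Fefferman, and the pieces come from F\o lner sets in a solvable group. The underlying principle belongs to coarse geometry, where property A turns commutator bounds into approximation by local operators \cite{SZ} and forces locally vanishing operators to be compact \cite{RW}. Example (i) rests on a logarithmic divergence of the kind found by Herbort \cite{He}. Edigarian \cite{Ed} recently used a nearly identical domain to disprove Gromov hyperbolicity and comparability of invariant metrics. Example (ii) borrows the use of integer magnetic flux from Christ and Fu \cite{CF}.

Section \ref{prelim} isolates the geometry common to (a)--(c) and proves the estimates for $P$. Section \ref{approx} contains the approximation. In Section \ref{ess} we compute the essential norm and deduce Theorem \ref{main}. Section \ref{examples}, which is independent of the others, proves Theorem \ref{counter}.

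We write $A\lesssim B$ if $A\leq CB$ for an inessential constant $C$, and $A\approx B$ if also $B\lesssim A$. A bounded function is identified with the operator of multiplication by it, $f\otimes g$ is the operator $h\mapsto\ip{h}{g}f$, and $\B$ is the unit ball of $\C^n$.

\section{Preliminaries}\label{prelim}

\subsection{Admissible Domains}
Let $\Omega$ be pseudoconvex, with $K>0$ and with non-degenerate Bergman metric. Denote by $\beta(z;\xi)$ the Bergman length of a vector $\xi$ at $z$, by $d$ the Bergman distance, and by $D(z,r)$ the open $d$-balls. We call $\Omega$ \emph{admissible} if the following conditions hold with some $C_0\geq1$.
\begin{itemize}
\item[(A1)] $|\partial\log K(z)(\xi)|\leq C_0\,\beta(z;\xi)$ for all $z$ and $\xi$.
\item[(A2)] For each $z$ there is a holomorphic embedding $\varphi_z:\B\to\Omega$ with $\varphi_z(0)=z$, such that
$$\beta(\varphi_z(u);\varphi_z'(u)\xi)\qquad\text{and}\qquad K(\varphi_z(u))\,|\det\varphi_z'(u)|^2$$
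lie in $[1/C_0,C_0]$ whenever $u\in\B$ and $|\xi|=1$.
\item[(A3)] There are a connected solvable Lie group $G$ and a map $z\mapsto g_z$ of $\Omega$ into $G$ such that $d$ is bounded on a set $E\subset\Omega\times\Omega$ if and only if $\{g_z^{-1}g_w:(z,w)\in E\}$ is relatively compact.
\item[(A4)] $Pf=f$ whenever $p\in I_\Omega$ and $f\in A^p$.
\end{itemize}

\begin{lm}\label{geo}
Assume \textup{(A1)} and \textup{(A2)}.
\begin{itemize}
\item[(i)] $D(z,s/C_0)\subset\varphi_z(s\B)\subset D(z,C_0s)$ for $0<s\leq1$. The space $(\Omega,d)$ is geodesic and its closed balls are compact.
\item[(ii)] There are $r>0$ and $N$ such that every ball of radius $2r$ is covered by $N$ balls of radius $r$. The number of points of a $1$-separated set in a ball of radius $R$ is bounded in terms of $R$.
\item[(iii)] $K(w)\leq e^{2C_0d(z,w)}K(z)$ and $K(z)\,v(D(z,R))\leq Ce^{CR}$.
\item[(iv)] There is a probability density $u_z\lesssim K(z)1_{D(z,C_0)}$ such that $f(z)=\int fu_z\,dv$ for all holomorphic $f$. In particular $K_z=Pu_z$ and $\|u_z\|_{L^p}\lesssim K(z)^{1/q}$.
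\end{itemize}
\end{lm}

\begin{proof}
The inclusions follow by measuring the lengths of paths in the chart $\varphi_z$. They show that balls of a fixed radius are relatively compact. So $d$ is complete, and the Hopf--Rinow theorem gives (i).

By (A2), a ball of radius $s\leq1/C_0$ has mass $\approx s^{2n}$ for the measure $K\,dv$. Counting disjoint balls gives the first part of (ii) with $r=1/(3C_0)$. Since $d$ is geodesic, induction shows that a ball of radius $(k+1)r$ is covered by $N^k$ balls of radius $r$. This proves the rest of (ii), and also $\int_{D(z,R)}K\,dv\leq Ce^{CR}$. Integrating (A1) along a geodesic now gives (iii). For (iv), push normalized Lebesgue measure on $\B$ forward by $\varphi_z$.
\end{proof}

\begin{prop}\label{adm}
The domains in Theorem \ref{main} are admissible.
\end{prop}

\begin{proof}
\emph{Case} (a). Conditions (A1) and (A2) are known here \cite{Fr,NP,Z1}. We reprove them because the charts are needed for (A3).

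Let $\Lambda_z$ be the compact set of complex linear forms $\ell$ with $\re\ell(w-z)\leq1$ for all $w\in\Omega$, and set $|\xi|_z:=\max_{\ell\in\Lambda_z}|\ell(\xi)|$. By the Hahn--Banach theorem,
$$N_z:=\{\xi:|\xi|_z<1\}=\{\xi:z+\overline{\D}\,\xi\subset\Omega\}.$$
As $\Omega$ contains no complex line, $|\cdot|_z$ is a norm. We claim that
\begin{equation}\label{nz}
\tfrac12N_z\subset N_w\subset\tfrac32N_z\qquad\text{if }|w-z|_z<\tfrac12 .
\end{equation}
The first inclusion holds because $w+\frac12N_z\subset z+N_z$. The second follows from convexity, since $z=\frac23w+\frac13w'$ with $w'=z-2(w-z)\in\Omega$.

Choose $\ell_1,\dots,\ell_n\in\Lambda_z$ with determinant of maximal modulus. Cramer's rule gives
$$\max_j|\ell_j(\xi)|\leq|\xi|_z\leq n\max_j|\ell_j(\xi)|.$$
Put $h_z(w):=\prod_j(2-\ell_j(w-z))^{-3}$. Since $|2-t|\geq\max(1,|t|)$ for $\re t\leq1$, the functions $h_z$ and $\ell_j(\cdot-z)h_z$ have squared $L^2$ norm $\lesssim v(N_z)$. Hence $K(z)\gtrsim1/v(N_z)$. The mean value property on the balanced set $z+N_z$ gives $K(z)\leq1/v(N_z)$. Next recall that
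$$\beta(z;\xi)=K(z)^{-1/2}\sup\{|f'(z)\xi|:\ f(z)=0,\ \|f\|_{A^2}\leq1\}.$$
Testing with $\ell_j(\cdot-z)h_z$ yields $\beta(z;\xi)\gtrsim|\xi|_z$. If $\|f\|_{A^2}\leq1$, then $|f|\lesssim K(z)^{1/2}$ on $z+\frac12N_z$ by \eqref{nz}, so Cauchy's estimate gives $|f'(z)\xi|\lesssim K(z)^{1/2}|\xi|_z$. Therefore $\beta(z;\xi)\approx|\xi|_z$, and the choice $f=K(z)^{-1/2}K_z$ proves (A1).

By the QR factorization there is an upper triangular matrix $A_z$ with positive diagonal such that $|A_z^{-1}\xi|=2n(\sum_j|\ell_j(\xi)|^2)^{1/2}$. Thus $2|\xi|_z\leq|A_z^{-1}\xi|\lesssim|\xi|_z$. Set $g_z(u):=z+A_zu$. By \eqref{nz}, the restriction $\varphi_z$ of $g_z$ to $\B$ satisfies (A2).

Let $G$ be the solvable group of affine maps whose linear part is upper triangular with positive diagonal. We have
$$g_z^{-1}g_w(u)=A_z^{-1}(w-z)+A_z^{-1}A_wu.$$
A family of such maps is relatively compact exactly when, for some $M\geq1$, we have $|w-z|_z\leq M$ and $M^{-1}N_z\subset N_w\subset MN_z$. When $d(z,w)<1/C_0$ this holds with $M=2$, by Lemma \ref{geo}(i) and \eqref{nz}. Subdividing a geodesic then handles any bound on $d$. Conversely, given $M$, convexity shows that $N_y\supset M^{-1}N_z$ for $y$ on the segment $[z,w]$, so $d(z,w)\lesssim M^2$. This is (A3).

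For (A4), assume $0\in\Omega$ and let $f\in A^p$ and $0<s<1$. The function $f(sz)$ is bounded on $\Omega$, since $s\Omega+(1-s)N_0\subset\Omega$. Hence $f(sz)h_0((1-s)z)/h_0(0)$ belongs to $A^2\cap A^p$. It tends to $f$ in $L^p$ as $s\to1$, by continuity of dilations and dominated convergence. So $Pf=f$.

\emph{Cases} (b) \emph{and} (c). Condition (A1) is due to Donnelly \cite{D1,D2}. Condition (A2) is due to Zimmer \cite[Theorems 5.1, 9.1 and 10.1]{Z1}; it is restated in this form in \cite[Section 3]{Z2}. The Kobayashi distance is Gromov hyperbolic \cite{BB,Fi} and is bi-Lipschitz to $d$ \cite[Theorem 1.8]{Z1}, so $d$ is Gromov hyperbolic. (For $n=1$ these facts are classical, $\Omega$ being a hyperbolic surface with a compact core and finitely many funnels.)

By a theorem of Bonk and Schramm \cite[Theorem 1.1]{BS}, a geodesic Gromov hyperbolic space with the covering property of Lemma \ref{geo}(ii) admits a map $z\mapsto g_z$ into a real hyperbolic space $\mathbb H^m$ for which $d_{\mathbb H^m}(g_z,g_w)-c\,d(z,w)$ is bounded, with some $c>0$. Since $\mathbb H^m$ is the solvable group $\mathbb R^{m-1}\rtimes\mathbb R_+$ with a left invariant metric, (A3) follows.

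Finally, let $f\in A^p$ and $u\in C_c^\infty(\Omega)$. By Kohn's regularity theorem for the $\db$-Neumann problem \cite{FK,Ko}, $u-Pu=\db^*\alpha$ for a form $\alpha\in C^\infty(\overline\Omega)$ whose normal component vanishes on $\partial\Omega$. Let $\chi_\eps=\chi(\operatorname{dist}(\cdot,\partial\Omega)/\eps)$, where $\chi$ is smooth, equals $0$ on $[0,1]$ and equals $1$ on $[2,\infty)$. The pointwise inner product of $\db\chi_\eps$ and $\alpha$ is uniformly bounded and is supported within $2\eps$ of $\partial\Omega$. Hence
$$\ip{f-Pf}{u}=\ip{f}{u-Pu}=\lim_{\eps\to0}\ip{f\,\db\chi_\eps}{\alpha}=0,$$
which is (A4).
\end{proof}

\subsection{Technical Lemmas}
From here through Section \ref{ess}, $\Omega$ is admissible. Condition (A1) says that the potential $\log K$ has self-bounded gradient. The estimate of Donnelly and Fefferman \cite{DF}, in the form given in \cite{BC,MV}, therefore states that
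\begin{equation}\label{df}
\|u-Pu\|_{L^2}^2\lesssim\int_\Omega|\db u|_\beta^2\,dv
\end{equation}
for $u\in L^2$ with $\db u\in L^2_{\rm loc}$. Here $|\cdot|_\beta$ is the norm on forms dual to $\beta$.

If $m$ is a left Haar measure on $G$ and $X$ is an operator on $L^p$, let $\widehat X$ be the operator on $L^p(\Omega\times G)$ that acts by $X$ in the first variable. Then $\|\widehat X\|=\|X\|$. Lipschitz conditions always refer to $d$.

\begin{lm}\label{comm}
Let $\Psi:\Omega\to L^2(G,m;\mathbb R)$ be bounded and $\eps$-Lipschitz, and define $M_\Psi:L^2\to L^2(\Omega\times G)$ by $M_\Psi f(z,\cdot):=f(z)\Psi(z)$. Then $\|M_\Psi P-\widehat PM_\Psi\|\lesssim\eps$.
\end{lm}

\begin{proof}
The coordinates $\psi_i$ of $\Psi$ in a real orthonormal basis satisfy $\sum_i|\db\psi_i|_\beta^2\lesssim\eps^2$ almost everywhere. For $f,f_i\in A^2$, \eqref{df} and the Cauchy--Schwarz inequality give
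$$\sum_i\|(I-P)(\psi_if)\|^2\lesssim\eps^2\|f\|^2,\qquad\Big\|(I-P)\sum_i\psi_if_i\Big\|^2\lesssim\eps^2\sum_i\|f_i\|^2.$$
The first estimate bounds $(I-\widehat P)M_\Psi P$. The second bounds the adjoint of $\widehat PM_\Psi(I-P)$. The difference of these two operators is $M_\Psi P-\widehat PM_\Psi$.
\end{proof}

The next proof combines a weighted estimate in the spirit of \cite{BC} with the extrapolation device of Rubio de Francia.

\begin{lm}\label{open}
The exponent $2$ is an interior point of $I_\Omega$.
\end{lm}

\begin{proof}
Let $\phi$ be real, bounded and $\eps$-Lipschitz. For $0\leq s\leq1$ consider the idempotent $Q=e^{s\phi}Pe^{-s\phi}$ on $L^2$. Each $u$ in the range of $Q$ or $Q^*$ satisfies $|\db u|_\beta\lesssim\eps|u|$. By \eqref{df}, both $(I-P)Q$ and $Q(I-P)$ have norm $\lesssim\eps\|Q\|$.

Suppose that $\|Q-P\|\leq\frac12$. Then $X=PQP$ has an inverse of norm at most $2$ on $A^2$, and $X-X^2=PQ(I-P)QP$. So $\|X-P\|\lesssim\eps^2$, and hence $\|Q-P\|\lesssim\eps$. Fix $\eps$ so small that this last bound is at most $\frac14$. Since $Q$ is norm continuous in $s$ and equals $P$ at $s=0$, we conclude that
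\begin{equation}\label{wt}
\|e^\phi Pe^{-\phi}\|_{L^2\to L^2}\leq2 .
\end{equation}

Let $p>2$ and $r=p/(p-2)$. Take $f,g\in C_c(\Omega)$ with $g\geq0$ and $\|g\|_{L^r}\leq1$, and put
$$\mathcal Mg(z):=K(z)\int_{D(z,C_0)}g\,dv,\qquad\omega(z):=\sup_w\mathcal Mg(w)\,e^{-2\eps d(z,w)}.$$
H\"older's inequality and Lemma \ref{geo}(iii) give
$$\omega(z)^r\lesssim\int_\Omega g(y)^rK(y)e^{-2r\eps d(z,y)}\,dv(y).$$
By the same lemma, $\|\omega\|_{L^r}\lesssim1$ when $r$ is large, that is, when $p$ is close to $2$. Now $|Pf|^2\lesssim\mathcal M(|Pf|^2)$ by Lemma \ref{geo}(iv). Applying \eqref{wt} to $\phi=\frac12\log(\omega+\delta)$ and letting $\delta\to0$, we obtain
$$\int|Pf|^2g\,dv\lesssim\int|Pf|^2\mathcal Mg\,dv\leq\int|Pf|^2\omega\,dv\leq4\int|f|^2\omega\,dv\lesssim\|f\|_{L^p}^2 .$$
So $p\in I_\Omega$, and $q\in I_\Omega$ by duality.
\end{proof}

\section{Approximation by Segmented Operators}\label{approx}

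We replace the coverings of finite multiplicity used in \cite{Su,MW} by a family of sets indexed by $G$.

\begin{lm}\label{sets}
For each $\eps>0$ there are a left Haar measure $m$ on $G$, a number $R$, and a jointly measurable family of sets $U_x\subset\Omega$, $x\in G$, such that
\begin{itemize}
\item[(i)] $m\{x:z\in U_x\}=1$ for every $z\in\Omega$;
\item[(ii)] every $U_x$ has diameter less than $R$;
\item[(iii)] the map $\Phi(z):=1_{\{x:\,z\in U_x\}}\in L^2(G,m)$ is uniformly within $\eps$ of a $C\eps$-Lipschitz map $\Psi$, where $C$ does not depend on $\eps$.
\end{itemize}
\end{lm}

\begin{proof}
Let $\{z_j\}$ be a maximal $1$-separated set, and partition $\Omega$ into Borel sets $E_j\subset D(z_j,1)$. Write $g_j:=g_{z_j}$. By (A3), the elements $g_i^{-1}g_j$ with $d(z_i,z_j)<3$ lie in a compact set $\mathcal C$. Solvable groups are amenable, so F\o lner's condition \cite{Gr} provides a compact $\mathcal F\subset G$ and a normalization of $m$ with
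$$m(\mathcal F)=1,\qquad m(s\mathcal F\,\triangle\,\mathcal F)\leq\eps^2\quad\text{for all }s\in\mathcal C.$$
Let $U_x$ be the union of those $E_j$ for which $x\in g_j\mathcal F$. Then (i) is clear. If $x\in g_i\mathcal F\cap g_j\mathcal F$, then $g_i^{-1}g_j\in\mathcal F\mathcal F^{-1}$, so (A3) gives (ii).

On $E_j$ we have $\Phi=\phi_j:=1_{g_j\mathcal F}$, and $\|\phi_i-\phi_j\|\leq\eps$ when $d(z_i,z_j)<3$. Divide the functions $(2-d(\cdot,z_j))_+$ by their sum to obtain a partition of unity $\{\theta_j\}$. It is uniformly Lipschitz by Lemma \ref{geo}(ii). Put $\Psi:=\sum_j\theta_j\phi_j$. On $D(z_i,1)$ we have $\Psi-\phi_i=\sum_j\theta_j(\phi_j-\phi_i)$, and only the boundedly many $j$ with $d(z_i,z_j)<3$ contribute. This proves (iii), because $d$ is geodesic.
\end{proof}

\begin{prop}\label{seg}
Let $p$ be an interior point of $I_\Omega$ and let $S\in\Tp$. With the sets of Lemma \ref{sets},
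$$\lim_{\eps\to0}\Big\|SP-\int_G1_{U_x}SP\,1_{U_x}\,dm(x)\Big\|_{L^p\to L^p}=0 .$$
\end{prop}

\begin{proof}
Define
$$Vf(z,x):=1_{U_x}(z)f(z),\qquad WF(z):=\int_G1_{U_x}(z)F(z,x)\,dm(x).$$
By Lemma \ref{sets}(i), for every exponent $p$ the map $V$ is an isometry of $L^p$ into $L^p(\Omega\times G)$, the map $W$ is a contraction, and $WV=I$. The integral in the statement is $W\widehat{SP}V$. So it is enough to prove
\begin{equation}\label{int}
\lim_{\eps\to0}\|VX-\widehat XV\|_{L^p\to L^p(\Omega\times G)}=0
\end{equation}
for $X=SP$.

The operators $X$ satisfying \eqref{int} form a closed algebra. It contains all multiplication operators, for which $VX=\widehat XV$. It therefore suffices to treat $X=P$. For $p=2$ the norm is $O(\eps)$, by Lemmas \ref{comm} and \ref{sets}(iii). Otherwise choose $p_1\in I_\Omega$ with $p$ strictly between $2$ and $p_1$. On $L^{p_1}$ the norm is at most $2\|P\|_{L^{p_1}\to L^{p_1}}$, and the Riesz--Thorin theorem completes the proof.
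\end{proof}

\section{Characterization of the Essential Norm on $A^p$}\label{ess}

Let $p\in I_\Omega$, and let $\|\cdot\|_e$ denote the distance to the compact operators. For a bounded operator $S$ on $A^p$ set
$$\mathfrak b_S:=\sup_{R>0}\ \limsup_{z\to\partial\Omega}\|1_{D(z,R)}SP\,1_{D(z,R)}\|_{L^p\to L^p}.$$

\begin{thm}\label{norm}
If $p$ is an interior point of $I_\Omega$ and $S\in\Tp$, then the essential norm of $SP$ on $L^p$ equals $\mathfrak b_S$. Consequently
$$\|P\|_{L^p\to L^p}^{-1}\,\mathfrak b_S\leq\|S\|_e\leq\|P\|_{L^p\to L^p}\,\mathfrak b_S,$$
and $\|S\|_e=\mathfrak b_S$ when $p=2$.
\end{thm}

\begin{proof}
Put $X=SP$. If $Q$ is compact on $L^p$, then $\|1_{D(z,R)}Q\|\to0$ as $z\to\partial\Omega$. Hence $\mathfrak b_S\leq\|X\|_e$.

For the converse let $E\subset\Omega$ be compact. Since $X$ maps into $A^p$, the operator $1_EX$ is compact by Montel's theorem. In the notation of Section \ref{approx},
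$$\|1_{E^c}W\widehat XVf\|_{L^p}^p\leq\int_G\|1_{U_x\setminus E}X1_{U_x}f\|_{L^p}^p\,dm(x)\leq\sup_{z\notin E}\|1_{D(z,R)}X1_{D(z,R)}\|^p\,\|f\|_{L^p}^p .$$
Here we used that a set $U_x$ containing a point $z\notin E$ lies in $D(z,R)$. Letting $E$ exhaust $\Omega$, we get $\|X\|_e\leq\mathfrak b_S+\|X-W\widehat XV\|$. Proposition \ref{seg} now gives $\|X\|_e\leq\mathfrak b_S$. The comparison with $\|S\|_e$ holds because $P$ is a projection onto $A^p$, by (A4).
\end{proof}

\begin{lm}\label{ber}
For every bounded operator $S$ on $A^p$, we have $\mathfrak b_S=0$ if and only if $B(S)(z)\to0$ as $z\to\partial\Omega$.
\end{lm}

\begin{proof}
The map $w\mapsto K_w=Pu_w$ is locally bounded, and hence antiholomorphic, with values in $A^p$. So the function
$$S(z,w):=(SK_w)(z)=\ip{SPu_w}{u_z}$$
is holomorphic in $(z,\bar w)$, and it is the integral kernel of $SP$ on compactly supported functions. Lemma \ref{geo}(iv) gives
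$$|S(z,w)|\lesssim K(z)^{1/p}K(w)^{1/q},\qquad|B(S)(z)|\lesssim\|1_{D(z,C_0)}SP\,1_{D(z,C_0)}\|.$$
The second estimate proves one implication.

Suppose now that $B(S)$ vanishes at the boundary. Call $R$ \emph{good} if $S(z_j,w_j)/K(z_j)\to0$ whenever $z_j\to\partial\Omega$ and $d(z_j,w_j)<R$. The functions $S(\varphi_{z_j}(u),\varphi_{z_j}(u'))/K(z_j)$ are uniformly bounded on $\B\times\B$, are holomorphic in $(u,\bar u')$, and tend to zero for $u=u'$. Every normal limit vanishes on the diagonal, and hence identically. So $r:=1/(2C_0)$ is good.

Let $R\geq r$ be good, and let $z_j\to\partial\Omega$ and $d(z_j,w_j)<R+r/2$. Choose $x_j$ with $d(z_j,x_j)\leq R-r/2$ and $d(x_j,w_j)<r$. The antiholomorphic functions $u\mapsto S(z_j,\varphi_{x_j}(u))/K(z_j)$ are uniformly bounded on $\B$ and tend to zero for $|u|<r/(2C_0)$. By Vitali's theorem they tend to zero uniformly on $\frac12\B$. As $w_j\in\varphi_{x_j}(\frac12\B)$, the number $R+r/2$ is good.

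Thus every $R$ is good. For $D=D(z,R)$ we have $\|1_DSP1_D\|\leq v(D)\sup_{D\times D}|S(\cdot,\cdot)|$, and this tends to zero by Lemma \ref{geo}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{adm} and Lemma \ref{open}, $\Omega$ is admissible and $2$ is interior to $I_\Omega$. Theorem \ref{norm} and Lemma \ref{ber} show that $S\in\Tp$ is compact exactly when $B(S)$ vanishes at the boundary. It remains to see that $\Tp$ contains every compact operator.

If $a$ has compact support, then $T_a=\int a(y)\,K_y\otimes K_y\,dv(y)$. Letting $a$ run through an approximate identity at $z$, we find that $K_z\otimes K_z\in\Tp$. If a bounded functional $\Lambda$ annihilates $\Tp$, then $\Lambda(K_z\otimes K_w)$ is holomorphic in $(\bar z,w)$ and vanishes on the diagonal, hence everywhere. So $K_z\otimes K_w\in\Tp$ for all $z$ and $w$. By (A4), $A^p$ and $A^q$ are dual to each other, and the kernels span a dense subspace of each. Therefore $\Tp$ contains all operators of finite rank. These are dense in the compact operators, because $A^p$ is complemented in $L^p$ and so has the approximation property.
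\end{proof}

\section{Counterexamples on Pseudoconvex Domains}\label{examples}

We begin with three reductions. First, it suffices to prove Theorem \ref{counter} for $p=2$. Indeed, $B(S)$ does not depend on $p$. If the formally self-adjoint operator $SP$ were compact on $L^p$, it would be compact on $L^q$, and then on $L^2$ by Krasnosel'ski\u{\i}'s interpolation theorem.

Second, on a smoothly bounded pseudoconvex domain the bounded functions are dense in $A^2$ \cite{Ca}, and $K(z)\to\infty$ at the boundary \cite{Oh}. So the normalized kernels tend weakly to zero, and the Berezin transform of a compact operator vanishes at the boundary.

Third, both domains have the form
$$\Omega=\{(z,w)\in\Omega_0\times\C^s:\ y>0\},\qquad y:=-\log|w|^2-\varphi(z).$$
Let $H_k$ be the space of holomorphic functions in $L^2(\Omega_0,e^{-k\varphi}dv)$. Then $A^2(\Omega)$ is the orthogonal sum of the spaces $w^\alpha H_k$, where $k=|\alpha|+s$, and on each summand the norm is a constant multiple of that of $H_k$. If $a$ is a function of $(z,y)$, integration in $w$ shows that $T_a$ preserves each summand. It acts there as the Toeplitz operator $X_k$ on $H_k$ with symbol
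\begin{equation}\label{ak}
a_k(z):=\int_0^\infty a(z,y)\,ke^{-ky}\,dy .
\end{equation}

\subsection{An Algebraic Domain}
For $z\in\C^2$ put $F(z):=z_1^3+z_2^3$ and $\rho:=|F|^2+|z|^8$. The function $|w|^2+\rho(z)$ is plurisubharmonic, with positive radial derivative away from the origin. So the domain in Theorem \ref{counter}(i) is smoothly bounded and pseudoconvex. Here $\Omega_0=\{\rho<1\}$ and $e^{-\varphi}=1-\rho$.

Let $a:=z_1\bar z_2/|z|^2$ on the set where $\rho<\frac14$ and $y>|F|^2+|z|^7$, and let $a:=0$ elsewhere. By \eqref{ak},
$$a_k(z)=\frac{z_1\bar z_2}{|z|^2}\,e^{-k(|F|^2+|z|^7)}\,1_{\{\rho<1/4\}}.$$
Let $e^0_{\alpha,j}$, $e^1_{\alpha,j}$ and $e^2_{\alpha,j}$ be the normalizations in $A^2$ of $w^\alpha F^j$, $w^\alpha F^jz_1$ and $w^\alpha F^jz_2$. They form an orthonormal family, by rotation invariance and the symmetry $z_1\mapsto e^{2\pi i/3}z_1$. Put $c_{\alpha,j}:=\ip{T_ae^2_{\alpha,j}}{e^1_{\alpha,j}}\geq0$. We will twice use the inequality
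\begin{equation}\label{key}
\big||z_1|^2-|z_2|^2\big|\leq\big||z_1|^3-|z_2|^3\big|^{2/3}\leq|F(z)|^{2/3}.
\end{equation}

\begin{lm}\label{alg}
The operator $T_a-\sum_{\alpha,j}c_{\alpha,j}\,e^1_{\alpha,j}\otimes e^2_{\alpha,j}$ is compact. Moreover $c_{\alpha,j}\leq(2/3)^{3j/4}$ and $\liminf_{|\alpha|\to\infty}c_{\alpha,0}>0$.
\end{lm}

\begin{proof}
The space $H_k$ is the orthogonal sum of the spaces $\mathcal P_m$ of homogeneous polynomials of degree $m$, and $X_k$ preserves each of them. Let $\kappa:=(3/2)^{1/8}$. Where $\rho<\frac14$ we have
$$|a_k|(1-\rho)^k\leq e^{-2k\rho}\leq(1-\tfrac32\rho)^k\leq(1-\rho(\kappa z))^k .$$
By homogeneity, $\int|a_k||f|^2(1-\rho)^k\,dv\leq\kappa^{-2m}\|f\|_{H_k}^2$ for $f\in\mathcal P_m$. Hence, for all $k$,
\begin{equation}\label{highm}
\|X_k|_{\mathcal P_m}\|\leq(2/3)^{m/4}.
\end{equation}
This gives the bound on $c_{\alpha,j}$. The operator in the statement is block diagonal, with finite dimensional blocks $w^\alpha\mathcal P_m$. In view of \eqref{highm}, it is compact provided that for each fixed $m$ its blocks tend to zero as $k\to\infty$. From now on $k$ is large and constants may depend on $m$.

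Substitute $z=k^{-1/6}u$ and put $R:=k^{1/24}$. The weight becomes
$$\omega_k(u)=\big(1-k^{-1}(|F(u)|^2+|u/R|^8)\big)_+^k .$$
We have $\omega_k\leq e^{-|F|^2-|u/R|^8}$ everywhere, and $\omega_k\gtrsim1$ on $\{|F|<1,\ |u|<R\}$. Also $k|z|^7=|u/R^{4/7}|^7$.

For each $j\leq m/3$ choose a basis of a complement of $F\mathcal P_{m-3j-3}$ in $\mathcal P_{m-3j}$, and multiply it by $F^j$. Together these give a basis $p_\mu=F^{j_\mu}h_\mu$ of $\mathcal P_m$. Write $d_\mu:=\deg h_\mu$. Let $\eta(t)$ be either $e^{-|t|^2}$ or $1_{\{|t|<1\}}$. We claim that for $r\geq1$,
\begin{equation}\label{shell}
\int_{r<|u|<2r}\Big|\sum_\mu x_\mu p_\mu\Big|^2\eta(F)\,dv\approx\sum_\mu|x_\mu|^2r^{2d_\mu-2}.
\end{equation}
Indeed, the Gram matrix of the functions $r^{1-d_\mu}p_\mu$ is positive definite and continuous in $r$. After the substitution $u=r\xi$, it is the Gram matrix of the functions $(r^3F)^{j_\mu}h_\mu$ for the measure $r^6\eta(r^3F)\,dv$ on $\{1<|\xi|<2\}$. Since $dF\neq0$ away from the origin, the coarea formula identifies its limit as $r\to\infty$. The limit is the Gram matrix of the functions $t^{j_\mu}h_\mu(\xi)$ on $\C\times\{F=0,\ 1<|\xi|<2\}$, for the product of $\eta\,dv$ and a measure comparable to area. These functions are linearly independent, because a polynomial vanishing on $\{F=0\}$ is divisible by $F$. This proves \eqref{shell}.

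Summing \eqref{shell} over dyadic $r$, we obtain in $L^2(\omega_k\,dv)$
\begin{equation}\label{riesz}
\Big\|\sum_\mu x_\mu p_\mu\Big\|^2\approx\sum_\mu|x_\mu|^2N(d_\mu,R),\qquad
N(d,R):=\begin{cases}1,&d=0,\\ \log R,&d=1,\\ R^{2d-2},&d\geq2.\end{cases}
\end{equation}
So the normalized $p_\mu$ form a Riesz basis uniformly in $k$. It suffices to show that the sesquilinear form of our block tends to zero on each pair of them.

If $d_\mu\geq2$ and $d_{\mu'}=1$, the same summation gives
$$\int|a_k||p_\mu|^2\omega_k\,dv\lesssim N(d_\mu,R^{4/7})=o(\|p_\mu\|^2),\qquad|\ip{p_\mu}{p_{\mu'}}|\lesssim R^{d_\mu-1}=o(\|p_\mu\|\|p_{\mu'}\|).$$
This disposes of every pair containing a vector with $d_\mu\geq2$. The remaining basis vectors can be taken to be $F^j$ if $m=3j$, and $F^ju_1$, $F^ju_2$ if $m=3j+1$. The symmetry $u_1\mapsto e^{2\pi i/3}u_1$ preserves $F$ and $\omega_k$, and multiplies $a_k$ by $e^{2\pi i/3}$. Hence the only non-zero entry of $X_k$ among these vectors is $\ip{X_kF^ju_2}{F^ju_1}$, which is the one we have subtracted. This proves compactness.

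Finally, on $\{|F|<1,\ 2<|u|<R^{4/7}\}$ we have $|u_1|\approx|u_2|$ by \eqref{key}, and therefore $a_ku_2\bar u_1\omega_k\gtrsim|u_2|^2$. Elsewhere $a_ku_2\bar u_1\geq0$. So \eqref{shell} and \eqref{riesz} give $c_{\alpha,0}\gtrsim\log(R^{4/7})/\log R\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}\textup{(i)}]
By Lemma \ref{alg}, $S$ differs by a compact operator from the norm convergent sum $\sum_{j\geq0}Y_j$, where
$$Y_j:=\sum_\alpha c_{\alpha,j}^2\big(e^2_{\alpha,j}\otimes e^2_{\alpha,j}-e^1_{\alpha,j}\otimes e^1_{\alpha,j}\big).$$
This sum is diagonal and $c_{\alpha,0}\not\to0$, so $S$ is not compact.

Fix $j$, and work in the variable $u$. By \eqref{riesz} and symmetry,
$$\|F^ju_1\|^2=\|F^ju_2\|^2\approx\log(k+1),\qquad\|F^j\|\approx\|F^{j+1}\|\approx1.$$
By \eqref{key}, $|F|^{2j}\big||u_1|^2-|u_2|^2\big|\leq|F|^{2j}+|F|^{2j+2}$. Hence, at every point of $\Omega$,
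$$\big||e^2_{\alpha,j}|^2-|e^1_{\alpha,j}|^2\big|\leq\frac{C_j}{\log(|\alpha|+2)}\big(|e^0_{\alpha,j}|^2+|e^0_{\alpha,j+1}|^2\big).$$
Sum in $\alpha$ and divide by $K$. We find that $|B(Y_j)|$ is at most the Berezin transform of the compact operator
$$\sum_\alpha\frac{C_j}{\log(|\alpha|+2)}\big(e^0_{\alpha,j}\otimes e^0_{\alpha,j}+e^0_{\alpha,j+1}\otimes e^0_{\alpha,j+1}\big).$$
So every $B(Y_j)$ vanishes at the boundary, and therefore so does $B(S)$.
\end{proof}

\subsection{A Smooth Domain in $\C^2$}
We now let $F(\zeta):=\zeta^3-1$ for $\zeta\in\C$. Fix a smooth convex function $\lambda$ with $\lambda=0$ on $(-\infty,0]$, $\lambda''>0$ on $(0,2)$, and $\lambda(x)=x-1$ for $x\geq2$. For $R\geq e^{10}$ put
$$\theta_R(\zeta):=\lambda(\log|\zeta/R|^2),\qquad\psi_R:=\log|F|^2+\lambda(-\log|RF|^2)+4\theta_R .$$
The first two terms of $\psi_R$ form a convex non-decreasing function of $\log|F|^2$, which is constant near the zeros of $F$. So $\psi_R-4\theta_R$ and $\psi_R$ are smooth and subharmonic on $\C$. The function $\psi_R$ is harmonic for $|\zeta|>eR$, and
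\begin{equation}\label{psi}
\begin{gathered}
\psi_R\geq\max(\log|F|^2,\,-2\log R-1),\\
\psi_R=\log|F|^2\quad\text{on }\Gamma:=\{|F|>1/R,\ |\zeta|<R\}.
\end{gathered}
\end{equation}

Let $R_\nu:=e^{\nu+10}$. Choose affine coordinates $\zeta_\nu(z)$ for which the discs $\Delta_\nu:=\{|\zeta_\nu|<3R_\nu\}$ are disjoint and lie in $\{|z|<\frac12\}$. Then choose integers $k_\nu\geq R_\nu$ growing so fast that $k_{\nu+1}/k_\nu\to\infty$ and that the series in
$$\varphi(z):=\lambda\big(-\log(1-|z|^2)-1\big)+\sum_{\nu\geq1}k_\nu^{-1}\psi_{R_\nu}(\zeta_\nu(z))$$
converges in $C^\infty(\C)$. The function $\varphi$ is smooth and subharmonic on $\Omega_0:=\D$, and its first term vanishes for $|z|<\frac12$. Near the unit circle, $e^{-\varphi}$ is $1-|z|^2$ times a smooth positive function. So $\Omega=\{|w|^2<e^{-\varphi(z)}\}$ is smoothly bounded and pseudoconvex. Define
$$E_\nu:=\{R_\nu^{-2/3}<|F(\zeta_\nu)|<R_\nu^{-1/3}\},\qquad b_\nu:=\zeta_\nu1_{E_\nu},\qquad a:=\sum_\nu b_\nu(z)\,1_{\{1<k_\nu y<2\}}.$$
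Then $|a|\leq2$, and $a_k=\sum_\nu\gamma(k/k_\nu)b_\nu$ with $\gamma(t):=e^{-t}-e^{-2t}$. The blocks of $S$ are $S_k:=X_k^*X_k-X_kX_k^*$.

Given $k$, let $\nu=\nu(k)$ minimize $|\log(k/k_\nu)|$. Put $t:=k/k_\nu$ and $L:=\log R_\nu$, and drop the subscripts from $R_\nu,\zeta_\nu,\Delta_\nu,E_\nu,b_\nu,\theta_R,\psi_R$. We measure area in the coordinate $\zeta$, which changes the norm of $H_k$ by a factor depending only on $\nu$. On $\Delta$ we can write $k\varphi=t\psi+2\re\Theta$ with $\Theta$ holomorphic. Since the $b_\nu$ have disjoint supports and $k_{\nu+1}/k_\nu\to\infty$,
\begin{equation}\label{xk}
X_k=\gamma(t)T_b+o(1)\qquad\text{in norm as }k\to\infty,
\end{equation}
where $T_b$ is the Toeplitz operator on $H_k$ with symbol $b$.

Fix an integer $M\geq1$. Call $k$ \emph{resonant} if $|t-j|\leq M/L$ for some integer $1\leq j\leq M$. Below, constants may depend on $M$, and $o(1)$ refers to $k\to\infty$ with $M$ fixed.

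\begin{lm}\label{neck}
Let $g=\sum_lg_l\xi^{l-1}$ be holomorphic on $Z=\{r_1<|\xi|<r_2\}$, and let $Z'=\{e^\tau r_1<|\xi|<e^{-\tau}r_2\}$, where $\tau>0$. If $|l-\sigma|\geq\kappa$ whenever $g_l\neq0$, then
$$\int_{Z'}|g|^2|\xi|^{-2\sigma}\,dv\leq e^{-2\kappa\tau}\int_Z|g|^2|\xi|^{-2\sigma}\,dv .$$
\end{lm}

\begin{proof}
The terms are orthogonal, and the $l$th contributes $2\pi|g_l|^2\int e^{2(l-\sigma)x}\,dx$, where $x=\log|\xi|$. Translate the smaller interval of integration by $\tau$ in the direction in which the integrand grows.
\end{proof}

The set $\{1/R<|F|<\frac12\}$ has three components, and $\xi=F(\zeta)$ maps each conformally onto an annulus. We call them the inner necks. The outer neck is $\{2<|\zeta|<R\}$, with $\xi=\zeta$. On a neck we apply Lemma \ref{neck} to a function $g$ by writing the form $g\,d\zeta$ in the coordinate $\xi$. This preserves both $L^2$ norms and periods.

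\begin{lm}\label{nonres}
If $k$ is not resonant, then $\|S_k\|\leq4e^{-M}+o(1)$.
\end{lm}

\begin{proof}
For $f\in H_k$, apply Lemma \ref{neck} to $fe^{-\Theta}$ on the inner necks, with $\sigma=t$ and $\tau=L/4$. This gives $\|T_b\|\leq2e^{-L\operatorname{dist}(t,\mathbb Z)/2}$. If $k$ is not resonant, then $t\leq M/L$, or $t\geq M$, or $\operatorname{dist}(t,\mathbb Z)\geq M/L$. Since $\gamma(t)\leq\min(t,e^{-t})$, in each case \eqref{xk} gives $\|X_k\|\leq2e^{-M/2}+o(1)$. Finally, $\|S_k\|\leq\|X_k\|^2$.
\end{proof}

We also need a global holomorphic substitute for $e^\Theta$. Let $0\leq\chi\leq1$ be a smooth cutoff that equals $1$ for $|\zeta|\leq3R/2$ and $0$ for $|\zeta|\geq2R$, with $|\nabla\chi|\lesssim1/R$.

\begin{lm}\label{hor}
If $\frac12\leq t\leq M+1$, there is an $h=\chi e^\Theta-u\in H_k$ with
$$\int_\D|u|^2(R+|\zeta|)^{6t}e^{-k\varphi}\,dv\lesssim R^2 .$$
\end{lm}

\begin{proof}
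The weight $k\varphi-3t\theta$ is subharmonic, and its Laplacian is at least that of $t\theta$. On the support of $\db\chi$ this Laplacian is $\gtrsim R^{-2}$, and $|e^\Theta|^2e^{-k\varphi+3t\theta}\approx R^{-6t}$. H\"ormander's estimate gives a solution of $\db u=e^\Theta\db\chi$ with $\int|u|^2e^{3t\theta-k\varphi}\,dv\lesssim R^{2-6t}$. Now use $e^{3t\theta}\approx(1+|\zeta|/R)^{6t}$.
\end{proof}

\begin{lm}\label{res}
Let $k$ be resonant, with $|t-j|\leq M/L$, and put $f_i:=\zeta^iF^{j-1}h$ for $i=0,1,2$. For large $k$ we have $\|f_i\|^2\approx L$ and $\ip{f_0}{f_1}=o(L)$, and
$$S_k=c_k\,(f_0\otimes f_0-f_1\otimes f_1)+o(1),\qquad c_k\approx1/L .$$
\end{lm}

\begin{proof}
Put $\sigma:=t-j$ and $\mathcal G:=L^2(\Gamma,|F|^{-2\sigma}dv)$. Resonance implies that $R^\sigma\approx1$ and that $|F|^{-2\sigma}\approx1$ on $\Gamma$. For $f\in H_k$ let $Jf:=fe^{-\Theta}F^{-j}$. By \eqref{psi}, $J$ is a contraction into $\mathcal G$, and $\ip{T_bf}{\tilde f}=\ip{bJf}{J\tilde f}_{\mathcal G}$.

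\emph{Step 1: three model functions.} The functions $\phi_i:=\zeta^i/F$, $i=0,1,2$, are orthogonal in $\mathcal G$, by rotation through $2\pi/3$. Let $\mathcal Y$ be their span, $\Pi$ the orthogonal projection onto $\mathcal Y$, and $N_i:=\|\phi_i\|_{\mathcal G}^2$. As in \eqref{key} we have $\big||\zeta|^2-1\big|\leq|F|^{2/3}$, and $|F|^{-4/3}$ is integrable on $\C$. Integration over the necks therefore gives
\begin{equation}\label{ni}
N_0\approx L,\qquad N_1-N_0=O(1),\qquad N_2-N_0\approx L,
\end{equation}
where the last difference comes from the outer neck.

We claim that $\|f_i-1_\Gamma e^\Theta F^j\phi_i\|=O(1)$ in $L^2(e^{-k\varphi}dv)$. We have
$$|\zeta^iF^{j-1}|^2\lesssim(R+|\zeta|)^{6j-2}\lesssim R^{-2}(R+|\zeta|)^{6t},$$
so Lemma \ref{hor} bounds the term containing $u$. What remains is $\chi e^\Theta\zeta^iF^{j-1}$ off $\Gamma$. By \eqref{psi}, its squared norm is $\lesssim R^{2\sigma}$ on $\{|F|\leq1/R\}$ and $\lesssim R^{-6\sigma}$ on $\{R\leq|\zeta|\leq2R\}$. This proves the claim. Setting $e_i:=N_i^{-1/2}f_i$, we obtain
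\begin{equation}\label{ei}
\ip{e_i}{e_l}=\delta_{il}+o(1),\qquad\ip{f}{e_i}=N_i^{-1/2}\ip{Jf}{\phi_i}_{\mathcal G}+o(1)\|f\| .
\end{equation}

\emph{Step 2: on $E$ only $\mathcal Y$ matters.} The function $Jf$ is meromorphic on $\Delta$, with poles only at the three zeros of $F$. Write $Jf=\phi+g$, where $\phi\in\mathcal Y$ has the same three residues as $Jf$. By the residue theorem, $g\,d\zeta$ has period zero on each of the four necks. Let $\Gamma'$ be the union of the necks, each shortened at both ends by the logarithmic width $\tau=\sqrt L$. It contains $E$ when $k$ is large. Lemma \ref{neck}, with exponent $0$ and $\kappa=1$, gives $\|1_{\Gamma'}g\|=o(1)\|g\|$.

On the other hand $\|1_{\Gamma\setminus\Gamma'}\phi_i\|^2\lesssim\sqrt L=o(N_i)$. Splitting the inner products $\ip{g}{\phi_i}_{\mathcal G}$ along $\Gamma'$, we get $\|\Pi g\|=o(1)\|g\|$. Since $(I-\Pi)g=(I-\Pi)Jf$, it follows that $\|g\|\lesssim\|f\|$ and that
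\begin{equation}\label{pi}
\|1_E(Jf-\Pi Jf)\|_{\mathcal G}=o(1)\|f\| .
\end{equation}

\emph{Step 3: the matrix.} Let $A:=\int_E|F|^{-2-2\sigma}\,dv\approx L$. By rotation, $\ip{b\phi_i}{\phi_l}_{\mathcal G}=0$ unless $l\equiv i+1\pmod3$. In that case it equals $(1+o(1))A$, because $\zeta^3=1+o(1)$ on $E$. Combining this with \eqref{ei} and \eqref{pi}, and reading indices modulo $3$, we find
$$T_b=\sum_{i=0}^2\frac{A}{\sqrt{N_iN_{i+1}}}\,e_{i+1}\otimes e_i+o(1).$$
Since $N_1/N_0\to1$, it follows that
$$T_b^*T_b-T_bT_b^*=\frac{A^2}{N_0}\Big(\frac1{N_0}-\frac1{N_2}\Big)(e_0\otimes e_0-e_1\otimes e_1)+o(1).$$
The coefficient is $\approx1$ by \eqref{ni}. As $\gamma(t)\approx1$, the lemma follows from \eqref{xk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}\textup{(ii)}]
Lemma \ref{res} shows that $\|S_{k_\nu}\|\gtrsim1$ for large $\nu$, so $S$ is not compact.

Let $\mathsf K_k(z)$ be the reproducing kernel of $H_k$ on the diagonal, and let $B_k$ be the Berezin transform for $H_k$. Then
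$$B(S)(z,w)=\sum_k\pi_k\,B_k(S_k)(z),$$
where $\pi_k=\pi_k(z,w)\geq0$ is the fraction of the Bergman kernel at $(z,w)$ contributed by $w^{k-1}H_k$. Thus $\sum_k\pi_k=1$. For $k>k'$ with $\nu(k)=\nu(k')$ we have
\begin{equation}\label{ratio}
\pi_k=\frac{k}{k'}\,e^{-(k-k')y}\,\frac{\mathsf K_k(z)e^{-k\varphi(z)}}{\mathsf K_{k'}(z)e^{-k'\varphi(z)}}\,\pi_{k'} .
\end{equation}
Each $S_k$ is compact, because $a_k$ has compact support in $\D$. So we may discard the blocks with $k<k_*$, for $k_*$ as large as we please.

By Lemma \ref{nonres}, the non-resonant $k\geq k_*$ contribute at most $5e^{-M}$ to $|B(S)|$. For resonant $k$ we have $f_1=\zeta f_0$, and $(1+|\zeta|^4)|f_0|^2=|f_0|^2+|f_2|^2\lesssim L\,\mathsf K_k$. Lemma \ref{res} therefore gives, uniformly in $z\in\D$,
$$|B_k(S_k)(z)|\lesssim\frac{\big|1-|\zeta|^2\big|}{1+|\zeta|^4}+o(1).$$
Hence there is a compact set $Z\subset\C\setminus\{F=0\}$, depending only on $M$, such that $|B_k(S_k)(z)|\leq e^{-M}$ for all resonant $k\geq k_*$ with $\zeta_{\nu(k)}(z)\notin Z$.

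It remains to bound the sum of $\pi_k$ over the resonant $k\geq k_*$ with $\zeta_{\nu(k)}(z)\in Z$. The discs $\Delta_\nu$ are disjoint, so for given $z$ all these $k$ have the same index $\nu$. For $k_*$ large, a fixed compact neighborhood of $Z$ lies in $\Gamma$. The sub-mean value inequality for $fe^{-\Theta}$ then gives $\mathsf K_k(z)e^{-k\varphi(z)}\lesssim1$.

Now let $k_\nu/2\leq k'\leq3k_\nu/4$, and apply Lemma \ref{hor} to $k'$, so that $\frac12\leq t\leq\frac34$. Then
$$\|\chi e^\Theta\|^2\leq\int_\C|F|^{-2t}\,dv\lesssim1,\qquad\|u\|^2\lesssim R^{2-6t}\leq R^{-1}.$$
As $u$ is holomorphic near $Z$, we have $ue^{-\Theta}=o(1)$ on $Z$. Testing with $h$ gives $\mathsf K_{k'}(z)e^{-k'\varphi(z)}\gtrsim1$. So $\pi_k\lesssim\pi_{k'}$ by \eqref{ratio}. There are $\gtrsim k_\nu$ such $k'$, whence $\pi_k\lesssim1/k_\nu$. There are only $\lesssim k_\nu/L$ resonant $k$ with index $\nu$, so their total weight is $\lesssim1/L$. Since $\|S_k\|\leq4$, they contribute at most $e^{-M}$ when $k_*$ is large.

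Altogether $\limsup|B(S)|\leq7e^{-M}$ at the boundary. As $M$ was arbitrary, the proof is complete.
\end{proof}

\section{Concluding Remarks}

Sections \ref{approx} and \ref{ess} apply to every admissible domain. For $p=2$ the criterion \eqref{crit} is invariant under biholomorphisms. Every bounded homogeneous domain is biholomorphic to a Siegel domain, which is convex and contains no complex line. So \eqref{crit} holds on $A^2$ of every bounded homogeneous domain. For convex domains the constant $C_0$ depends only on $n$, and hence so does the neighborhood of $2$ produced in Lemma \ref{open}.

Two questions are not decided here. If $I_\Omega$ contains its endpoints for some convex $\Omega$, then Theorem \ref{main} says nothing about those two exponents; we do not know whether this can happen. Also, the operators in Theorem \ref{counter} are commutators. They leave open whether, on a smoothly bounded pseudoconvex domain, the Berezin transform detects compactness of a single Toeplitz operator with bounded symbol.

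\end{document}
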